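# A short proof of the spectral gap for convex cocompact complex hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunningham proved an essential spectral gap, with a resolvent bound, for convex cocompact complex hyperbolic manifolds whose limit set contains no complex circle. We derive this from the one-dimensional fractal uncertainty principle without microlocal analysis, by summing the Poincaré series of the Green function with a transfer operator. The argument also lowers the factor $4/3$ in his exponent to $1$.

## 1. Introduction

Let $B\subset\mathbb C^n$, $n\ge2$, be the unit ball with the metric of holomorphic sectional curvature $-1$, and let $S=\partial B$. A *complex circle* is the intersection of $S$ with a complex affine line that meets $B$. Let $M=\Gamma\backslash B$ be a convex cocompact manifold with limit set $\Lambda\subset S$. The resolvent
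$$R(\lambda)=(-\Delta_M-n^2/4-\lambda^2)^{-1}$$
continues meromorphically from $\operatorname{Im}\lambda>n/2$ to $\mathbb C$ [EMM, GS]. Its poles are the resonances.

**Theorem.** *Suppose that $\Lambda$ contains no complex circle. There are $C_0,\beta>0$ such that, for all $\chi\in C_c^\infty(M)$ and $\varepsilon>0$,*
$$\|\chi R(\lambda)\chi\|_{L^2\to L^2}\le C_{\chi,\varepsilon}|\lambda|^{-1-\min(0,\operatorname{Im}\lambda)+\varepsilon},\qquad |\lambda|>C_0,\quad \operatorname{Im}\lambda>-\beta .$$
*In particular, only finitely many resonances have $\operatorname{Im}\lambda>-\beta$.*

### Previous work

Cunningham [Cu] proved this with $\frac43\min(0,\operatorname{Im}\lambda)$ in place of $\min(0,\operatorname{Im}\lambda)$. To my knowledge his is the only earlier proof. It reduces the theorem to the fractal uncertainty principle (FUP) of Bourgain and Dyatlov [BD]. The reduction uses:

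- Quan's extension of Vasy's method, on Sobolev spaces of variable order;
- an anisotropic pseudodifferential calculus, with propagation for logarithmic times as in Dyatlov–Zahl [DZa];
- the symplectic charts and Fourier integral operators of Athreya–Dyatlov–Miller [ADM].

The idea of applying the one-dimensional FUP in the fastest direction of the dynamics comes from [DJ] and [ADM]. Tao [Ta, Theorem A.1] proved the real hyperbolic analogue of the theorem. Like [Ta] and [Cu], we obtain porosity from the absence of circles.

For hyperbolic surfaces, Dyatlov and Zworski [DZw] replaced the microlocal reduction by transfer operators at a frequency-dependent scale, and we borrow that idea. Their argument needs a Schottky coding, and they leave open whether it can give resolvent bounds. The continuation of Poincaré series is also the basis of the scattering theory in [BO].

### What is new

We give a direct reduction to the same FUP. It uses none of the three tools listed above, no coding, and no lemma of [Cu] or [ADM]. It yields the stronger exponent stated in the theorem. As in [Cu], $\beta$ is not explicit.

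The main observation is this. Near a boundary point $e_1$, the term of the transfer operator belonging to $\gamma\in\Gamma$ oscillates with frequency given by the Cayley transform, with pole $e_1$, of $\gamma^{-1}0$. Since orbit points are separated, the terms are almost orthogonal by Plancherel's theorem. Moreover, vertical lines in frequency space correspond to complex circles through $e_1$. So the set of frequencies is porous on every vertical line, and the one-dimensional FUP applies by Fubini's theorem.

### Results quoted

We use textbook facts about the ball [Ru], the classical formula (5.1) for its Green function, and the following two theorems. Write $\mathcal F_h$ for the unitary Fourier transform on $\mathbb R^k$ with kernel $(2\pi h)^{-k/2}e^{-iy\cdot\theta/h}$. Call $X\subset\mathbb R$ *$\kappa$-porous above scale $r$* if every bounded interval $I$ with $|I|\ge r$ contains an interval of length $\kappa|I|$ disjoint from $X$.

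**FUP** ([BD]; for this form see [DJN, §2.4]). *For each $\kappa\in(0,1)$ there are $C,\beta_0>0$ such that $\|1_X\mathcal F_h^{-1}1_Y\|\le Ch^{\beta_0}$ whenever $0<h\le1$ and $X,Y\subset\mathbb R$ are $\kappa$-porous above scale $h$.*

If $X$ and $Y$ are $\kappa$-porous above scales $r_1$ and $r_2$, it follows that
$$\|1_X\mathcal F_h^{-1}1_Y\|\le C(r_1r_2/h)^{\beta_0}.\tag{1.1}$$
Indeed, this is trivial if $r_1r_2>h$. Otherwise apply the FUP to $(r_2/h)X$ and $(r_1/h)Y$ with parameter $r_1r_2/h$.

**Hörmander's bound** [Hö]. *Let $\Phi(y,w)$ be real and smooth, with $y\in\mathbb R^k$. If $\partial_y\partial_w\Phi$ has rank $k$ on the support of $A\in C_c^\infty$, then the operator with kernel $e^{i\Phi/h}A$ has $L^2$ norm $O(h^{k/2})$. The bound is uniform over compact families of such phases and bounded families of amplitudes.*

Hörmander's bound is needed only for the resolvent of $B$ itself.

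**Conventions.** Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend on $\Gamma$ and on the number of derivatives taken. They may also depend on a compact set $K\subset B$ and on $\varepsilon$ in statements involving these. If $\Gamma$ is trivial, §5 alone proves the theorem. So we assume that $\Lambda$ has at least two points and, after a conjugation, that $0$ lies in its closed convex hull.

## 2. Geometry of the limit set

On $\overline B$ put
$$x(z)=1-|z|^2,\qquad D(z,w)=|1-\langle z,w\rangle|,\qquad D_\Lambda(z)=\min_{\xi\in\Lambda}D(z,\xi),$$
and let $\Lambda(\tau)=\{z\in\overline B:D_\Lambda(z)\le\tau\}$. We recall the following from [Ru, §§2.2, 5.1].

The function $\sqrt D$ satisfies the triangle inequality. The function $D$ is $1$-Lipschitz in each variable, and
$$\tfrac12\big(x(z)+x(w)+|z-w|^2\big)\le D(z,w)\le2.$$
A $D$-ball of radius $r\le 2$ in $S$ has area $\asymp r^n$. The Riemannian volume is $4^nx^{-n-1}dz$, where $dz$ is Lebesgue measure. Every automorphism $\gamma$ satisfies $x(\gamma0)=x(\gamma^{-1}0)$ and
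$$D(\gamma z,\gamma w)=\frac{x(\gamma0)\,D(z,w)}{D(z,\gamma^{-1}0)\,D(w,\gamma^{-1}0)},\qquad J_\gamma(z):=\frac{x(\gamma z)}{x(z)}=\frac{x(\gamma0)}{D(z,\gamma^{-1}0)^2}.\tag{2.1}$$

**Lemma 1.**

(a) *If $K\subset B$ is compact, $z\in K$ and $\gamma\in\Gamma$, then*
$$x(\gamma z)\asymp D(\gamma z,\gamma0)\asymp D_\Lambda(\gamma z)\asymp x(\gamma0).$$

(b) *For $w\in S$ and $R\ge1$, there are $O(R^n)$ elements $\gamma\in\Gamma$ with $x(\gamma0)\asymp\delta$ and $D(\gamma0,w)\le R\delta$. In particular, there are $O(\delta^{-n})$ with $x(\gamma 0)\asymp\delta$.*

*Proof.* (a) Everything except the upper bound on $D_\Lambda$ follows at once from (2.1) and $D_\Lambda\ge x/2$. Of two fixed points of $\Lambda$, one, say $\xi$, has $D(\xi,\gamma^{-1}0)\gtrsim1$. Then $D(\gamma z,\gamma\xi)\lesssim x(\gamma0)$ by (2.1).

(b) Let $K$ be a closed ball about $0$. The sets $\gamma K$ have equal volume and bounded overlap. By (a), those in question lie in $\{x\asymp\delta,\ D(\cdot,w)\lesssim R\delta\}$. This set has volume $\lesssim\delta^{-n-1}\cdot\delta\cdot(R\delta)^n=R^n$. ∎

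**Lemma 2 (magnification).** *For $\xi\in\Lambda$ and $0<\delta\le1$ there is $g\in\Gamma$ with $x(g0)\asymp D(g^{-1}0,\xi)\asymp\delta$ and*
$$D(gz,gw)\asymp\frac{\delta\,D(z,w)}{(\delta+D(z,\xi))(\delta+D(w,\xi))},\qquad z,w\in\overline B.\tag{2.2}$$
*Moreover,*
$$D(z,\xi)\le5\delta\quad\Longrightarrow\quad D(gz,g0)\asymp1,\qquad D_\Lambda(gz)\asymp D_\Lambda(z)/\delta.\tag{2.3}$$

*Proof.* The point $(1-\delta)\xi$ lies in the convex hull of $\Lambda$, so some $g\in\Gamma$ maps it into a fixed compact set. Lemma 1(a) gives $x(g^{-1}0)\asymp D(g^{-1}0,\xi)\asymp\delta$. Hence $D(z,g^{-1}0)\asymp\delta+D(z,\xi)$ for all $z$, and (2.1) gives (2.2).

If $D(z,\xi)\le5\delta$, then (2.2) reads $D(gz,gw)\asymp D(z,w)/(\delta+D(z,w))$. Taking $w=0$, and then minimizing over $w\in\Lambda$, gives (2.3). ∎

The hypothesis on complex circles enters only through the next lemma.

**Lemma 3 (porosity).** *Let $I\subset\mathbb R$ be an interval, and let $c:I\to S$ parametrize an arc of a complex circle, with*
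$$A^{-1}|t-t'|\le D(c(t),c(t'))\le A|t-t'|.$$
*Then for every $\tau>0$ the set $c^{-1}(\Lambda(\tau))$ is $\kappa$-porous above scale $C\tau$. Here $\kappa$ and $C$ depend only on $A$ and $\Gamma$.*

*Proof.* Complex circles are the sets $\{p+e^{it}q:t\in\mathbb R\}$ with $\langle p,q\rangle=0$, $|p|^2+|q|^2=1$ and $q\ne0$. Automorphisms permute them. A sequence of such circles (or arcs) with diameters bounded below has a subsequence converging to a complex circle (or a nontrivial arc of one).

First, $\Lambda$ contains no nontrivial arc $E$ of a complex circle $\mathcal C$. Suppose it did, and let $g_k$ be given by Lemma 2 at an interior point $\xi$ of $E$, with $\delta=1/k$. By (2.2), $D(g_k\xi,g_k0)\asymp1$, while $D(g_kz,g_k0)\to0$ uniformly on the nonempty set $\mathcal C\setminus E$. So the circles $g_k\mathcal C$ have diameters bounded below, and they lie in $\Lambda$ except for sets of diameter tending to $0$. A limit of these circles lies in $\Lambda$, contrary to the hypothesis.

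Second, there is $\kappa_0\in(0,1)$ such that every arc of a complex circle of $D$-diameter $\ell$ contains a point where $D_\Lambda\ge\kappa_0\ell$. Otherwise there are arcs $E_k\subset\Lambda(\delta_k/k)$ of $D$-diameter $2\delta_k$. Apply Lemma 2 with $\delta=\delta_k$ at a point of $\Lambda$ nearest to $E_k$. The resulting arcs $g_kE_k$ have diameter $\asymp1$ and lie in $\Lambda(C/k)$. A limit of them is a nontrivial arc in $\Lambda$, which we have just excluded.

Now take an interval of length $3\ell$. If its middle third is not contained in $I$, then one of its outer thirds misses $I$. Otherwise the middle third contains $t_0$ with $D_\Lambda(c(t_0))\ge\kappa_0\ell/A$. For $t\in I$ with $|t-t_0|\le\kappa_0\ell/(4A^2)$,
$$D_\Lambda(c(t))\ge\tfrac12D_\Lambda(c(t_0))-D(c(t),c(t_0))\ge\kappa_0\ell/(4A).$$
This exceeds $\tau$ once $\ell>4A\tau/\kappa_0$. ∎

## 3. The transfer operator

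Write $s=n/2-i\lambda$ and $\nu=n/2-\operatorname{Re}s=-\operatorname{Im}\lambda$. For small $h>0$, all estimates will be uniform for $s$ in the rectangle
$$\Omega_h=\Big\{\,\big|\operatorname{Im}s-\tfrac1{2h}\big|<1,\quad \tfrac n2-1<\operatorname{Re}s<n+2\,\Big\}.$$

Put $\mu=1/\log(1/h)$, so that $\tau^\mu\asymp1$ for $h\le\tau\le4$. Using Euclidean derivatives, set
$$dm=x^{\mu-1}dz,\qquad |\phi|_k=\sum_{|\alpha|\le k}|(h\partial)^\alpha\phi|,\qquad \|\phi\|=\big\||\phi|_{2n+1}\big\|_{L^2(B,m)}.$$
Let $\mathcal H$ be the Sobolev space with this norm, and let $\mathcal H_\tau$ be the closed subspace of functions vanishing outside $\Lambda(\tau)$.

Since $D_\Lambda$ is $1$-Lipschitz, mollification gives cutoffs $\chi_\tau$ that equal $1$ on $\Lambda(\tau/2)$, vanish outside $\Lambda(\tau)$, and satisfy $|\partial^\alpha\chi_\tau|\lesssim\tau^{-|\alpha|}$. For $\tau\ge h$ they are uniformly bounded multipliers on $\mathcal H$.

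For $\gamma\in\Gamma$ define
$$T_\gamma\phi=J_\gamma^s\cdot(\phi\circ\gamma),\qquad\text{so that}\qquad x^sT_\gamma\phi=(x^s\phi)\circ\gamma.\tag{3.1}$$

Given a small $\delta$, choose a maximal set $\{\xi_j\}\subset\Lambda$ with $D(\xi_i,\xi_j)\ge\delta$ for $i\neq j$. It has $O(\delta^{-n})$ elements. The sets $\{D(\cdot,\xi_j)\le4\delta\}$ cover $\Lambda(\delta)$, and the sets $B_j=\{D(\cdot,\xi_j)\le5\delta\}$ have bounded overlap. So there are smooth $\psi_j$ supported in $B_j$ with
$$\sum_j\psi_j=1\ \text{ on }\Lambda(\delta),\qquad|\partial^\alpha\psi_j|\lesssim\delta^{-|\alpha|}.$$
For example, let $\tilde\psi_j$ be a fixed bump function of $(1-\langle z,\xi_j\rangle)/\delta$ and put $\psi_j=\tilde\psi_j\prod_{i<j}(1-\tilde\psi_i)$.

Let $g_j$ be given by Lemma 2 for $(\xi_j,\delta)$, and put $\gamma_j=g_j^{-1}$. Each group element occurs $O(1)$ times among the $\gamma_j$, because $D(\gamma_j0,\xi_j)\lesssim\delta$. The transfer operator is
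$$\mathcal L_\delta\phi=\sum_jT_{\gamma_j}(\psi_j\phi).$$
It is holomorphic in $s$. By (2.3), it multiplies the values of $D_\Lambda$ on the support by a factor $\asymp1/\delta$. In particular it maps $\mathcal H_{\delta^2}$ into $\mathcal H_{C\delta}$.

**Proposition 4.** *There are $\delta_0>0$ and $b\in(0,\frac14]$, depending only on $\Gamma$, such that for $\sqrt h\le\delta\le\delta_0$ and $\phi\in\mathcal H_{\delta^2}$:*

(i) $\|\mathcal L_\delta\phi\|\lesssim\delta^{-\nu}\|\phi\|$;

(ii) *if $\delta=\sqrt h$ and $\tau\ge h$, then* $\|\chi_\tau\mathcal L_\delta\phi\|\lesssim(\tau/\delta)^b\,\delta^{-\nu}\|\phi\|$.

*Proof.* In (ii) we may assume $\tau\le\delta$, since the other case follows from (i).

**Step 1: the maps $\gamma_j$.** Put $a_j=g_j0$ and $\eta_j=a_j/|a_j|$, so that $|a_j-\eta_j|\lesssim\delta$. The $j$-th term of $\mathcal L_\delta\phi$ is supported in $g_jB_j$. By (2.3), within Euclidean distance $O(\delta)$ of this set we have
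$$D(z,a_j)\asymp D(z,\eta_j)\asymp1,\qquad J_{\gamma_j}\asymp\delta.$$
All estimates on the $j$-th term refer to this region.

Let $P_j$ be the orthogonal projection onto $\eta_j^\perp$. By [Ru, Theorem 2.2.5], there is a unitary $U_j$ with
$$U_j\gamma_jz=\frac{(|a_j|-\langle z,\eta_j\rangle)\eta_j-\sqrt{x(a_j)}\,P_jz}{1-|a_j|\langle z,\eta_j\rangle}
=\eta_j+\sqrt{x(a_j)}\,\frac{P_j(z-\eta_j)}{\langle z-\eta_j,\eta_j\rangle}+O_{C^\infty}(\delta).$$
The last fraction is constant on complex lines through $\eta_j$. Therefore
$$|\partial^\alpha\gamma_j|\lesssim\sqrt\delta\quad(|\alpha|\ge1),\qquad |d\gamma_j(z)V|\lesssim\delta|V|\quad\text{for }V\in\mathbb C(z-\eta_j).\tag{3.2}$$

**Step 2: reduction to a local $L^2$ estimate.** Define
$$F_j=\delta^{\operatorname{Re}s}\,|\psi_j\phi|_{2n+1}\circ\gamma_j,\qquad F=\Big(\sum_jF_j^2\Big)^{1/2}.$$
Since $\gamma^*dm=J_\gamma^{n+\mu}dm$ and the $B_j$ have bounded overlap,
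$$\|F\|_{L^2(m)}\lesssim\delta^{-\nu}\|\phi\|.\tag{3.3}$$

Let $|\alpha|\le2n+1$. By (3.2) and $hs=O(1)$, the derivative $(h\partial)^\alpha\mathcal L_\delta\phi$ is a sum over $|\alpha'|\le|\alpha|$ of terms $\delta^{|\alpha'|/2}u$, where
$$u=\sum_ju_j,\qquad u_j=A_j\,T_{\gamma_j}f_j,\qquad f_j=(h\partial)^{\alpha'}(\psi_j\phi),$$
and the amplitudes $A_j$ are bounded in $C^\infty$.

If $|\alpha'|\ge n+1$, Cauchy–Schwarz over the $O(\delta^{-n})$ indices gives $\delta^{|\alpha'|/2}|u|\lesssim\delta^{1/2}F$. This suffices for both parts, since $\delta\le\tau/\delta$ in (ii). So assume $|\alpha'|\le n$. Then $|f_j|_{n+1}\le|\psi_j\phi|_{2n+1}$.

Take a smooth partition of unity at scale $\delta$ on $\mathbb C^n$, subordinate to Euclidean cubes of side $\delta$ with bounded overlap. Fix one of its functions $\varrho$, with cube $Q$ meeting $\operatorname{supp}u$. Replace $u_j$ by $\varrho u_j$, and discard the indices for which this vanishes.

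Since $x\lesssim\delta$ on $\operatorname{supp}u$, we can choose unitary coordinates so that $Q$ is within $O(\delta)$ of $e_1=(1,0,\dots,0)$. The remaining indices then satisfy $D(e_1,\eta_j)\asymp1$. Write
$$z=\big(e^{it}\sqrt{1-x-|\zeta|^2},\ \zeta\big),\qquad y=(t,\zeta)\in\mathbb R\times\mathbb C^{n-1}=\mathbb R^{2n-1}.$$
Then $dz=\frac12dx\,dy$, and $x+|y|\lesssim\delta$ on $Q\cap B$.

Fix $x$, and let $\mathcal E=\int 1_QF^2\,dy$. We shall show that
$$\int|u|^2dy\lesssim\mathcal E,\qquad\text{and in case (ii),}\qquad\int1_{\Lambda(\tau)}|u|^2dy\lesssim(\tau/\delta)^{2b}\mathcal E.\tag{3.4}$$
Integrating against $x^{\mu-1}dx$, summing over $Q$ and using (3.3) then proves the proposition.

**Step 3: the frequencies of $u_j$.** For $w=(w_1,w')\in S\setminus\{e_1\}$ define the Cayley transform
$$\Theta(w)=(\sigma,v)=\Big(\operatorname{Im}\frac1{1-w_1},\ \frac{w'}{1-w_1}\Big)\in\mathbb R\times\mathbb C^{n-1}.$$
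The equation $|w|=1$ is equivalent to $(1-w_1)^{-1}=\frac12(1+|v|^2)+i\sigma$, so $\Theta$ is a bijection. If $\Theta(\tilde w)=(\tilde\sigma,\tilde v)$, the same relation gives
$$\frac{D(w,\tilde w)}{D(w,e_1)D(\tilde w,e_1)}=\Big|\tfrac12|v-\tilde v|^2+i\big(\sigma-\tilde\sigma-\operatorname{Im}\langle v,\tilde v\rangle\big)\Big|.\tag{3.5}$$

Put $\theta_j=(\sigma_j,v_j)=\Theta(\eta_j)$ and $V_j=(1,-iv_j)$. These vectors of $\mathbb R^{2n-1}$ are bounded. For $\theta=(\sigma,v)$ define
$$W_j(\theta)=1+\frac{|v-v_j|^2+|V_j\cdot(\theta-\theta_j)|}{\delta}.$$
We have $V_j\cdot(\theta-\theta_j)=\sigma-\sigma_j-\operatorname{Im}\langle v,v_j\rangle$. So (3.5) gives
$$D(\Theta^{-1}\theta,a_j)\lesssim\delta\,W_j(\theta).\tag{3.6}$$
We claim that
$$\int W_j^{\,n+1}\,|\mathcal F_hu_j|^2\,d\theta\lesssim\int1_QF_j^2\,dy.\tag{3.7}$$

At $z=e_1$, a change $dy$ moves $z$ by $dz=(i\,dt,d\zeta)$. Therefore, at that point,
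$$-d_y\log D(z,\eta_j)=\operatorname{Re}\Big\langle(i\,dt,d\zeta),\frac{\eta_j}{1-\langle\eta_j,e_1\rangle}\Big\rangle=\theta_j\cdot dy .$$
Hence the function $\Psi_j=-\log D(z,a_j)-\theta_j\cdot y$, which is bounded in $C^\infty$, satisfies $\nabla_y\Psi_j=O(\delta)$ on $Q$. Since $s=\frac i{2h}+O(1)$, we can write
$$e^{-i\theta_j\cdot y/h}u_j=x(a_j)^s\,\varrho\,\tilde A_j\,e^{i\Psi_j/h}\,(f_j\circ\gamma_j),$$
with $\tilde A_j$ bounded in $C^\infty$.

At $e_1$, the vector $V_j$ corresponds to $(i,-iv_j)\in\mathbb C(e_1-\eta_j)$. By (3.2), $(V_j\cdot\nabla_y)\gamma_j=O(\delta)$ at $e_1$, and hence on all of $Q$.

Let $Z$ be either $\frac h\delta V_j\cdot\nabla_y$ or $\frac h{\sqrt\delta}\partial$, where $\partial$ is the derivative in a real coordinate of $\zeta$. Then on $Q$, for every $k\ge1$,
$$Z^k\Psi_j=O(h),\qquad Z^k\gamma_j=O(h),\qquad Z^k\varrho=O(1).$$
For $k=1$, the first two bounds follow from (3.2) and the two $O(\delta)$ estimates just proved. All the others hold because $Z$ is a constant vector field of length $O(h/\delta)$, and $h/\delta\le\sqrt h\le\delta$.

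The chain rule now gives $|Z^k(e^{-i\theta_j\cdot y/h}u_j)|\lesssim1_QF_j$ for $0\le k\le n+1$. On the Fourier side, the operators $Z$ multiply $\mathcal F_hu_j$ by $iV_j\cdot(\theta-\theta_j)/\delta$ and by $i$ times the real components of $(v-v_j)/\sqrt\delta$. Plancherel's theorem gives (3.7).

**Step 4: orthogonality.** Let $W=\min_jW_j\ge1$. By (3.6) and Lemma 1(b), for each $\theta$ and $R\ge1$ only $O(R^n)$ indices have $W_j(\theta)\le R$. Summing dyadically gives $\sum_jW_j^{-n-1}\lesssim W^{-1}$. By Cauchy–Schwarz and (3.7),
$$\int W\,|\mathcal F_hu|^2\,d\theta\lesssim\sum_j\int W_j^{\,n+1}|\mathcal F_hu_j|^2\,d\theta\lesssim\mathcal E.\tag{3.8}$$
This proves the first estimate in (3.4).

**Step 5: the uncertainty principle.** Now $h=\delta^2\le\tau\le\delta$. If $z\in Q\cap\Lambda(\tau)$, then $D(z,e^{it}e_1)\le x+|\zeta|^2\lesssim\tau$. Thus $t$ belongs to
$$X=\{t\in[-1,1]:e^{it}e_1\in\Lambda(C\tau)\}.$$
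By Lemma 3, $X$ is porous above scale $O(\tau)$.

Put $R=(\delta/\tau)^{1/2}$ and $Y=\{\theta:W(\theta)\le R\}$. Since $R\delta\le1$, the set $Y$ lies in a fixed bounded set. By (3.6) and Lemma 1(a), $\Theta^{-1}(Y)\subset\Lambda(CR\delta)$.

For fixed $v$, the curve $c(\sigma)=\Theta^{-1}(\sigma,v)$ lies on the complex circle $S\cap\{w'=(1-w_1)v\}$. By (3.5), $D(c(\sigma),c(\tilde\sigma))\asymp|\sigma-\tilde\sigma|$ for bounded $\sigma,\tilde\sigma,v$. So by Lemma 3, every slice $Y_v=\{\sigma:(\sigma,v)\in Y\}$ is porous above scale $O(R\delta)$. All the porosity constants depend only on $\Gamma$.

Multiplication by $1_X(t)$ commutes with the Fourier transform in $\zeta$. Hence (1.1) gives
$$\|1_{X\times\mathbb C^{n-1}}\mathcal F_h^{-1}1_Y\|\le\sup_v\|1_X\mathcal F_h^{-1}1_{Y_v}\|\lesssim(\tau R\delta/h)^{\beta_0}=(\tau/\delta)^{\beta_0/2}.$$
By (3.8), the part of $\mathcal F_hu$ outside $Y$ has squared norm $\lesssim\mathcal E/R=(\tau/\delta)^{1/2}\mathcal E$. Together these prove the second estimate in (3.4), with $b=\min(\beta_0/2,1/4)$. ∎

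## 4. Summing the Poincaré series

Fix a compact set $K\subset B$, and define
$$\Pi\phi=\sum_{\gamma\in\Gamma}(x^s\phi)\circ\gamma\,\Big|_K\in L^2(K).$$
By Lemma 1(a) and the invariance of the volume,
$$\|(x^s\phi)\circ\gamma\|_{L^2(K)}\lesssim x(\gamma0)^{-\nu-\mu/2}\,\|\phi\|_{L^2(\gamma K,m)}.\tag{4.1}$$
The sets $\gamma K$ have bounded overlap. By Cauchy–Schwarz and Lemma 1(b), for $\operatorname{Re}s>n+1$ the series converges absolutely and defines a bounded operator $\Pi:\mathcal H\to L^2(K)$. If $\phi$ vanishes near $\Lambda$, the sum is finite and makes sense for every $s$. In either case (3.1) gives $\Pi T_\gamma\phi=\Pi\phi$, and therefore
$$\Pi\mathcal L_\delta\phi=\Pi\phi\qquad\text{if also }\phi\in\mathcal H_{\delta^2}.\tag{4.2}$$

**Proposition 5.** *Let $\beta=b/2$. There is $h_0>0$, depending only on $\Gamma$, such that for $h\le h_0$ the operator $\Pi$ continues holomorphically to $\{s\in\Omega_h:\nu<\beta\}$. On that set, for every $\varepsilon>0$,*
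$$\|\Pi\|_{\mathcal H\to L^2(K)}\lesssim h^{-\max(\nu,0)-\varepsilon}.$$

*Proof.* Let $\tau$ run over the numbers $h,2h,4h,\dots$ that are less than $4$. Put $\omega_\tau=\chi_{2\tau}-\chi_\tau$. Then $\sum_\tau\omega_\tau=1-\chi_h$, and $\tau/2\le D_\Lambda\le2\tau$ on $\operatorname{supp}\omega_\tau$. We first show that, for every $\varepsilon>0$,
$$\|\Pi\omega_\tau\|\lesssim\tau^{-\nu-\varepsilon}\quad\text{for all such }\tau.\tag{4.3}$$

By Lemma 1, only the $O(\tau^{-n})$ elements with $x(\gamma0)\asymp\tau$ contribute to $\Pi\omega_\tau$. So (4.1) and Cauchy–Schwarz give (4.3) for $\varepsilon=n/2$.

Suppose (4.3) holds for some $\varepsilon$. We prove it for $\varepsilon/2$. Put $\delta=\sqrt{2\tau}$. We may assume $\delta\le\delta_0$, since otherwise $\tau\asymp1$. The function $\mathcal L_\delta\omega_\tau\phi$ is supported where $D_\Lambda\asymp\delta$. By (4.2) and Proposition 4(i),
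$$\|\Pi\omega_\tau\|\le\sum_{\tau'\asymp\delta}\|\Pi\omega_{\tau'}\|\,\|\mathcal L_\delta\omega_\tau\|\lesssim\delta^{-\nu-\varepsilon}\delta^{-\nu}\asymp\tau^{-\nu-\varepsilon/2}.$$
Finitely many repetitions prove (4.3) for any given $\varepsilon$.

Now let $\mathcal L=\mathcal L_{\sqrt h}$, acting on $\mathcal H_h$. By Proposition 4(ii), the operator $\chi_h\mathcal L:\mathcal H_h\to\mathcal H_h$ has norm $O(h^{(b-\nu)/2})$. This is at most $1/2$ when $\nu<\beta$ and $h\le h_0$.

For $\operatorname{Re}s>n+1$, identity (4.2) says that $\Pi(I-\chi_h\mathcal L)=\Pi(1-\chi_h)\mathcal L$ on $\mathcal H_h$. Hence
$$\Pi=\Pi(1-\chi_h)+\Pi(1-\chi_h)\mathcal L\,(I-\chi_h\mathcal L)^{-1}\chi_h.\tag{4.4}$$
Since $\Pi(1-\chi_h)$ is a finite sum, the right side is holomorphic for $\nu<\beta$. This is the continuation.

Summing (4.3) gives $\|\Pi(1-\chi_h)\|\lesssim h^{-\max(\nu,0)-\varepsilon}$. For the second term, we use $\omega_\tau=\omega_\tau\chi_{4\tau}$ and Proposition 4(ii):
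$$\|\Pi(1-\chi_h)\mathcal L\|\le\sum_{\tau\lesssim\sqrt h}\|\Pi\omega_\tau\|\,\|\chi_{4\tau}\mathcal L\|\lesssim h^{-\nu-\varepsilon}\sum_{\tau\lesssim\sqrt h}\Big(\frac\tau{\sqrt h}\Big)^{b-\nu}\lesssim h^{-\nu-\varepsilon}.$$
Inserting these bounds in (4.4) finishes the proof. ∎

## 5. The resolvent

The resolvent $R_0$ of $B$ has the classical kernel (see [EMM])
$$G_s=c_n\frac{\boldsymbol\Gamma(s)^2}{\boldsymbol\Gamma(2s-n+1)}\,\iota^s\,{}_2F_1(s,s;2s-n+1;\iota),\qquad\iota=\frac1{\cosh^2(d/2)}=\frac{x(z)x(w)}{D(z,w)^2}.\tag{5.1}$$
Here $d$ is the distance from $z$ to $w$, $\boldsymbol\Gamma$ is Euler's function, and $c_n$ depends only on $n$. In particular $R_0:L^2_{\rm comp}\to L^2_{\rm loc}$ is holomorphic for nonreal $s$.

**Lemma 6.** *For compact $K\subset B$ there is $\vartheta\in C^\infty(\overline B)$, equal to $1$ near $S$ and to $0$ near $K$, such that for $f\in L^2(K)$ and $s\in\Omega_h$,*
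$$\|x^{-s}\vartheta R_0f\|\lesssim h\sqrt{\log(1/h)}\,\|f\|_{L^2},\qquad\|(1-\vartheta)R_0f\|_{L^2}\lesssim h\|f\|_{L^2}.$$

*Proof.* We allow $s$ to lie within distance $1$ of $\Omega_h$. Put $q=e^{-d}=\iota(1+\sqrt{1-\iota})^{-2}$. By (5.1) and Stirling's formula,
$$G_s=\mathbf c(s)\,q^s\sum_{k\ge0}p_k(s)q^k,\qquad p_0=1,\qquad|\mathbf c(s)|\asymp h^{3/2-n}.$$
As a function of $d>0$, the kernel solves
$$G_s''+\big((n-1)\coth(d/2)+\coth d\big)G_s'+s(n-s)G_s=0.$$
The coefficient of $G_s'$ equals $n+\sum_{k\ge1}r_kq^k$ with $0\le r_k\le2n$. Hence
$$k(2s-n+k)\,p_k=\sum_{j<k}r_{k-j}(s+j)\,p_j.$$
Since $|s+j|\lesssim|2s-n+k|$ for $j<k$, we get $|p_k|\le\frac Ck\sum_{j<k}|p_j|$. So $|p_k|\lesssim(1+k)^C$, and $\sum p_kq^k$ is bounded with all its derivatives on $0\le q\le1/2$, uniformly in $s$.

For $w$ near $K$ and $z$ near $S$, the function
$$\Phi(z,w)=\log\frac q{x(z)}=\log\frac{x(w)}{D(z,w)^2(1+\sqrt{1-\iota})^2}$$
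is smooth up to $S$. The kernel of $(h\partial)^\alpha x^{-s}R_0$ there is $\mathbf c(s)e^{i\Phi/(2h)}$ times an amplitude bounded in $C^\infty$.

For $z\in S$, the differential of $\Phi$ along $S$ is $2\operatorname{Re}\langle dz,\,w/(1-\langle w,z\rangle)\rangle$. The map $w\mapsto w/(1-\langle w,z\rangle)$ is a local diffeomorphism of $\mathbb C^n$, with inverse $v\mapsto v/(1+\langle v,z\rangle)$. So the mixed Hessian of $\Phi$ on $S\times K$ has rank $2n-1$. By continuity, the same holds on the spheres $\{x=r\}$ for $0\le r\le x_0$, with $x_0>0$ depending on $K$. Hörmander's bound gives
$$\|(h\partial)^\alpha x^{-s}R_0f\|_{L^2(\{x=r\})}\lesssim h^{3/2-n}h^{n-1/2}\|f\|_{L^2}=h\|f\|_{L^2},\tag{5.2}$$
with Euclidean area on the spheres. Choose $\vartheta$ supported in $\{x<x_0\}$. Since $\int_0^1r^{\mu-1}dr=\log(1/h)$, the first estimate follows.

The function $u(\lambda)=(1-\vartheta)R_0f$ is compactly supported, lies in $H^2$, and satisfies
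$$(-\Delta-n^2/4-\lambda^2)u=f+[\Delta,\vartheta]R_0f.$$
By (5.2) with $|\alpha|\le1$, the right side has norm $O(\|f\|_{L^2})$. Pairing with $u$ and taking imaginary parts gives
$$|\operatorname{Im}\lambda|\,\|u(\lambda)\|_{L^2}\lesssim h\|f\|_{L^2}.$$
This is the second estimate when $|\operatorname{Im}\lambda|\ge1$. Otherwise put $\lambda_0=\operatorname{Re}\lambda$, and apply the maximum principle to $(1-(\lambda'-\lambda_0)^2)\,u(\lambda')$ on the disc $|\lambda'-\lambda_0|\le1$. The scalar factor has modulus $2|\operatorname{Im}\lambda'|$ on the boundary circle and is at least $1$ at $\lambda'=\lambda$. The estimate follows. ∎

**Proof of the Theorem.** For $\operatorname{Im}\lambda\ge n/2+1$ the spectral theorem gives $\|R(\lambda)\|\le|\lambda|^{-1}$. Complex conjugation exchanges $\lambda$ and $-\bar\lambda$. So it suffices to treat $s\in\Omega_h$ with $h\le h_0$ and $\nu<\beta$. There $|\lambda|\asymp1/h$.

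Given $\chi$, lift $\operatorname{supp}\chi$ bijectively to a Borel subset of a compact set $K\subset B$. Let $f\in L^2(K)$ be the corresponding lift of a function $f_M\in L^2(\operatorname{supp}\chi)$. For $\operatorname{Re}s>n+1$, the method of images shows that the pullback of $R(\lambda)f_M$ to $K$ is
$$\sum_{\gamma\in\Gamma}(R_0f)\circ\gamma=\sum_{\gamma\in\Gamma}\big((1-\vartheta)R_0f\big)\circ\gamma+\Pi\big(x^{-s}\vartheta R_0f\big).$$
On $K$, the first sum on the right has a bounded number of terms. By Lemma 6 and Proposition 5, the right side continues holomorphically to the rectangle $\{s\in\Omega_h:\nu<\beta\}$. Its norm there is at most
$$C_{K,\varepsilon}\,h^{1-\max(\nu,0)-\varepsilon}\sqrt{\log(1/h)}\,\|f\|_{L^2}.$$
By uniqueness of continuation, this bounds $\chi R(\lambda)\chi$. The logarithm is absorbed because $\varepsilon$ is arbitrary. Finally, $\beta$ and $h_0$ depend only on $\Gamma$, so $\beta$ and $C_0$ are independent of $\chi$ and $\varepsilon$. ∎
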